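# Weight modules for admissible affine $\mathfrak{sl}_2$: a short proof by adjoining a logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arakawa, Creutzig and Kawasetsu determined the category of weight modules of $L_k(\mathfrak{sl}_2)$ at non-integral admissible level. We give a short proof of their theorem. The injective hull of an atypical simple module is given by an explicit formula: invert two root vectors $f_a$ and $e_b$ separately, and adjoin $\log f_a+\log e_b$. Its injectivity follows from the exactness of localization.

## 1. Introduction

Fix coprime integers $u,v\ge2$ and put
$$\kappa=u/v,\qquad k=\kappa-2,\qquad \lambda_{r,s}=r-1-\kappa s,\qquad V=L_k(\mathfrak{sl}_2).$$
A *weight module* is a $V$-module $M=\bigoplus M_{\lambda,\Delta}$, where each $M_{\lambda,\Delta}$ is finite-dimensional, $h_0$ acts on it by $\lambda$, and $L_0-\Delta$ acts on it nilpotently. Let $\mathcal W$ be the category of finitely generated weight modules. Let $I_{u,v}$ be the set of pairs $(r,s)$ with $1\le r<u$ and $1\le s<v$, modulo $(r,s)\sim(u-r,v-s)$.

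Let $\mathrm{Vec}$ be the category of finite-dimensional vector spaces. Let $\mathcal Z$ be the category of finite-dimensional $\mathbb Z$-graded modules over
$$A=\mathbb C[\xi,\eta]/(\xi^2,\eta^2),\qquad \deg\xi=1,\quad\deg\eta=-1.$$
It has one simple object $\mathbb C_n$ in each degree $n$. The free module $A\langle n\rangle$ generated in degree $n$ is both the projective cover and the injective hull of $\mathbb C_n$. Its Loewy layers are $\mathbb C_n$, $\ \mathbb C_{n-1}\oplus\mathbb C_{n+1}$, $\ \mathbb C_n$. The categories $\mathrm{Vec}$ and $\mathcal Z$ are concrete models of those called $\mathcal C^{\rm typ}$ and $\mathcal C^{\rm atyp}$ in [ACK].

**Theorem** (Arakawa–Creutzig–Kawasetsu [ACK]). *The category $\mathcal W$ has the block decomposition*
$$\mathcal W\simeq\Bigg(\bigoplus_{r=1}^{u-1}\bigoplus_{s=0}^{v-1}\mathcal Z\Bigg)\oplus\Bigg(\bigoplus_{(r,s)\in I_{u,v}}\ \bigoplus_{\ell\in\mathbb Z}\ \bigoplus_{\substack{\lambda\in\mathbb C/2\mathbb Z\\ \lambda\not\equiv\lambda_{r,s},\,\lambda_{u-r,v-s}}}\mathrm{Vec}\Bigg).$$
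*The block containing $V$ is a copy of $\mathcal Z$. Moreover, $\mathcal Z$ is equivalent to the principal block of the unrolled small quantum group $u_q^H(\mathfrak{sl}_2)$ at $q=e^{\pi i\kappa}$.*

**Previous work.** Adamović and Milas [AM] classified the simple lower-bounded modules. The reduction of arbitrary simple modules to these by spectral flow is in [AKR]. As reported in [ACK], Creutzig, McRae and Yang had treated the levels $-1/2$ and $-4/3$.

The only proof for all levels that I know is that of [ACK]. It has three stages.

1. It computes extension groups between simple and length-two modules, first for lower-bounded modules and then by a study of weight supports.
2. It obtains logarithmic modules from Adamović's screening operators [Ad] and from a gluing construction whose input comes from [Ad, KR, Cr].
3. It analyses the atypical block by long exact sequences and a classification of its indecomposables.

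Recent work still relies on these methods: [CL] takes the abelian structure from [ACK], and [FFR] constructs the projective modules with screening operators.

**What is new.** The theorem belongs to [ACK]; the contribution here is the proof. Two statements replace the three stages.

- The localization of a simple module is injective relative to "half" of all simple modules (Proposition 6).
- The explicit formula (7) defines a module filtered by such localizations in two ways. The two halves cover every atypical simple module, and injectivity follows (Proposition 8).

The equivalence is then read off from the maps between these injectives. No free-field realization, table of Ext groups or classification of indecomposables is needed. We use no result of [ACK], [AKR], [Ad], [KR] or [Cr]. Finite length and the quantum group statement are proved directly.

**Borrowed ideas.** Twisted localization is due to Mathieu [Ma], and [ACK] also uses it to pass to highest weight modules. Cancelling two Jordan blocks of $h_0$ against each other, and comparing two filtrations, are ideas from the appendix and §6 of [ACK]. Lemma 1(ii) shortens an argument in their §3. Grantcharov and Serganova [GS] used logarithms to construct self-extensions of cuspidal modules.

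## 2. Conventions and quoted results

Let $U$ be the enveloping algebra of $\widehat{\mathfrak{sl}}_2$ at level $k$. It is generated by the modes $e_n,h_n,f_n$, whose nonzero brackets are
$$[h_m,e_n]=2e_{m+n},\qquad [h_m,f_n]=-2f_{m+n},$$
$$[h_m,h_n]=2mk\delta_{m+n,0},\qquad [e_m,f_n]=h_{m+n}+mk\delta_{m+n,0}.$$
Note that $k\neq0$. A $U$-module is *smooth* if each vector is killed by all modes of large index. Smooth modules are the modules of the universal vertex algebra $V^k$. The $V$-modules are those on which the maximal ideal $J\subset V^k$ acts by zero.

A weight module is *lower-bounded* if the real parts of its conformal weights $\Delta$ are bounded below. A *ground state* is a nonzero vector in some $M_{\lambda,\Delta}$ that is killed by all modes of positive index. On ground states the Sugawara formula reads
$$4\kappa L_0=h_0(h_0+2)+4f_0e_0.\tag{1}$$

We use three standard operations on $V$-modules.

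- **Conjugation.** On $wM$, the modes $e_n,h_n,f_n$ act as $f_n,-h_n,e_n$ do on $M$.
- **Spectral flow** [Li]. On $\sigma M$, they act as $e_{n+1},\ h_n+k\delta_{n,0},\ f_{n-1}$, and $L_0$ acts as $L_0+h_0/2+k/4$. Both $w$ and $\sigma$ preserve weight modules, and $w\sigma=\sigma^{-1}w$.
- **Duality** [HLZ, Theorem 2.34]. Let $M$ be a weight module such that, for each $(\lambda,\Delta)$, we have $M_{\lambda,\Delta-n}=0$ for $n\gg0$. Then $M^*=\bigoplus M_{\lambda,\Delta}^*$ is a weight module and $M^{**}=M$. A mode $x_n$ acts as minus the transpose of $x_{-n}$, and $L_0$ acts as its transpose.

Let $D_{r,s}$ be the simple highest weight $U$-module with highest $h_0$-weight $\lambda_{r,s}$. We quote three facts about admissible levels. They concern only lower-bounded modules, and all three are also inputs to [ACK].

**(Q1)** [AM, §4] The simple lower-bounded weight modules are:

- $D_{r,s}$ and $wD_{r,s}$, for $1\le r<u$ and $0\le s<v$;
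- pairwise non-isomorphic modules $R_{\lambda;r,s}$, for $(r,s)\in I_{u,v}$ and $\lambda\in\mathbb C/2\mathbb Z$ with $\lambda\not\equiv\lambda_{r,s},\lambda_{u-r,v-s}$.

The lowest $L_0$-eigenspace of $R_{\lambda;r,s}$ has $h_0$-weights $\lambda+2\mathbb Z$, and $e_0,f_0$ act bijectively on it.

**(Q2)** [AM, §3.5] Every $V$-module in category $\mathcal O$ is semisimple. In particular, every highest weight $V$-module is simple.

**(Q3)** [AvE, Theorem 3.4 and Remark 3.5] The conformal vector is semisimple in the Zhu algebra of $V$. Hence every ground state is an eigenvector of $L_0$.

## 3. Simple modules and finite length

**Lemma 1.** *Let $M\ne0$ be a weight module.*

(i) *For each $(\lambda,\Delta)$, we have $M_{\lambda,\Delta-n}=0$ for $n\gg0$.*

(ii) *Some $\sigma^mM$ contains a ground state.*

(iii) *$M$ is the sum of its submodules of finite length.*

*Proof.* (i) Let $y\in M_{\lambda,\Delta}$ and $n>0$. The vectors $y_j=h_{-nj}h_n^jy$ lie in $M_{\lambda,\Delta}$. For all large $i,j$ they satisfy $h_{ni}y_j=2njk\,\delta_{ij}h_n^jy$. They are linearly dependent, so $h_n^jy=0$ for some $j$.

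Thus the positive Heisenberg modes act locally nilpotently on the smooth module $M$. By the algebraic Stone–von Neumann theorem [Kac, Lemma 9.13], $M$ is a direct sum of Fock modules, hence free over $\mathbb C[h_{-1},h_{-2},\dots]$. If $0\ne y\in M_{\lambda,\Delta-n}$, the vectors $h_{-1}^{n-j}h_{-j}y$ for $1\le j\le n$ are therefore independent. So $n\le\dim M_{\lambda,\Delta}$.

(ii) By (i), choose $0\neq y\in M_{\lambda,\Delta}$ with $M_{\lambda,\Delta-n}=0$ for all $n>0$. For large $n$ we have $f_ne_{-n}y=(nk-\lambda)y\ne0$. So there is a largest $m$ with $y'=e_my\neq0$. For $n>0$,
$$e_{m+n}y'=0,\qquad h_ny'=e_mh_ny+2e_{m+n}y=0,\qquad f_{n-m}y'\in M_{\lambda,\Delta-n}=0.$$
Thus $y'$ is a ground state of $\sigma^mM$.

(iii) First let $N$ be a weight module generated by a ground state. It is lower-bounded, and its $h_0$-weights lie in one coset of $2\mathbb Z$. By (Q1) it has finitely many isomorphism types of simple subquotients. Choose a weight $(\lambda_i,\Delta_i)$ of each type. Every nonzero module has a simple subquotient, so $N$ has length at most $\sum_i\dim N_{\lambda_i,\Delta_i}$.

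Now let $M'$ be the sum of the finite-length submodules of $M$, and suppose $M'\ne M$. After a spectral flow, (ii) gives a ground state of $M/M'$. Lift it to a homogeneous $y\in M$. By smoothness, the vectors $e_ny,h_ny,f_ny$ with $n>0$ span a finite-dimensional subspace of $M'$. They therefore generate a submodule $N'$ of finite length. The module $Uy/N'$ is generated by a ground state, so it has finite length too. Hence $y\in M'$, a contradiction. ∎

So $\mathcal W$ is the abelian category of weight modules of finite length, and duality is an anti-equivalence of $\mathcal W$. Every simple object is a spectral flow of a module in (Q1). Call the modules $\sigma^\ell R_{\lambda;r,s}$ *typical*, and the other simple modules *atypical*.

A highest weight vector is a weight vector killed by $e_0$ and $f_1$. The operation $\sigma w$ exchanges these two modes and sends the weight $\lambda_{r,s}$ to $k-\lambda_{r,s}=\lambda_{u-r,v-1-s}$. Also $wD_{r,0}\cong D_{r,0}$, since the lowest $L_0$-eigenspace of $D_{r,0}$ is finite-dimensional. Therefore
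$$wD_{r,s}\cong\sigma^{-1}D_{u-r,v-1-s},\qquad D_{r,0}\cong\sigma^{-1}D_{u-r,v-1}.\tag{2}$$

For a simple module $S$, define
$$a(S)=\max\{n: f_n\text{ is injective on }S\},\qquad b(S)=\max\{n:e_n\text{ is injective on }S\}.$$
Then $a(\sigma S)=a(S)+1$, $\ b(\sigma S)=b(S)-1$ and $b(S)=a(wS)$.

**Lemma 2.** *The simple objects of $\mathcal W$ are, without repetition, the $\sigma^\ell R_{\lambda;r,s}$ and the $\sigma^\ell D_{r,s}$ with $s\geq1$. Each has $a=\ell$. Moreover,*
$$a+b=0\ \text{ for typical modules},\qquad a+b\in\{-1,-2\}\ \text{ for atypical modules}.\tag{3}$$

*Proof.* The list is complete by (2). Each root vector $g=e_n$ or $f_n$ is locally ad-nilpotent on $U$, so the vectors killed by a power of $g$ form a submodule. On a simple module, $g$ is therefore injective or locally nilpotent.

Positive modes are locally nilpotent on lower-bounded modules. This gives $a=b=0$ for $R_{\lambda;r,s}$. For $s\ge1$ it gives $a(D_{r,s})=0$, because $\lambda_{r,s}\notin\mathbb Z$ and so no power of $f_0$ kills the highest weight vector. Thus $\ell=a$ is an invariant, and there are no repetitions.

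Finally, (2) gives $a(D_{r,0})=-1$, and then $b(D_{r,s})=a(D_{u-r,v-1-s})-1\in\{-1,-2\}$. ∎

## 4. Localization

Let $g=e_m$ or $f_m$, and write $\partial x=[x,g]$. Since $\partial$ is locally nilpotent on $U$, the powers of $g$ form an Ore set:
$$U[g^{-1}]=\bigcup_j g^{-j}U=\bigcup_j Ug^{-j}.$$
The functor $M\mapsto M[g^{-1}]$ is exact. The kernel of $M\to M[g^{-1}]$ consists of the vectors killed by a power of $g$. Every nonzero submodule of $M[g^{-1}]$ meets the image of $M$.

Whenever $g$ is invertible and $\partial$ is nilpotent on an operator $x$, the binomial theorem gives
$$xg^z=g^z\theta_z(x)\quad(z\in\mathbb Z),\qquad\text{where}\quad\theta_z(x)=\sum_{i\ge0}\binom zi g^{-i}\partial^ix.\tag{4}$$
The expression $\theta_z(x)$ is polynomial in $z$. For $x=e_n,h_n,f_n$, only the terms with $i\le2$ occur.

**Lemma 3.** *If $M$ is a $V$-module, then so is $B=M[g^{-1}]$. So is the space of polynomials $B[z]$, with each $x=e_n,h_n,f_n$ acting by $\theta_z(x)$. On $B[z]$, the operator $L_0$ acts as $L_0-mz$.*

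*Proof.* For the first claim we may apply $\sigma$ and $w$ and assume $g=f_0$. By (4), $B$ is smooth. Let $\nu_{(n)}$ be a mode of some $\nu\in J$. Then $\partial^i\nu_{(n)}=((-f_0)^i\nu)_{(n)}$ is again a mode of $J$, and it vanishes for large $i$. So (4) gives $\nu_{(n)}g^{-j}y=0$ for all $y\in M$.

Next consider the maps $B[z]\to B$ given by $p(z)\mapsto g^jp(j)$, for $j\in\mathbb Z$. They intertwine $\theta_z(x)$ with $x$, and their kernels have zero intersection. So $B[z]$ is a $U$-module, and it is smooth by (4). A $U$-linear map of smooth modules commutes with all vertex operators. Hence $J$ acts by zero on $B[z]$, and the formula for $L_0$ follows from $L_0g^j=g^j(L_0-mj)$. ∎

Setting $z=c\in\mathbb C$ gives Mathieu's twist $B^c$, a new $V$-module structure on the space $B$ in which $g$ acts as before. Vandermonde's identity gives $(B^c)^{-c}=B$. Hence $B$ and $B^c$ have the same $U[g^{-1}]$-submodules.

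**Lemma 4.** *Let $B\in\mathcal W$ be lower-bounded, with $f_0$ acting bijectively. Then $B$ is semisimple over $U'=U[f_0^{-1}]$.*

*Proof.* We first show that $U'y$ is simple for every ground state $y\in B_{\lambda,\Delta}$. By (Q3), $L_0y=\Delta y$. In $B^c$, the vector $y$ is still a ground state with $L_0y=\Delta y$, but its $h_0$-weight is $\lambda-2c$. After twisting we may therefore assume $\lambda(\lambda+2)=4\kappa\Delta$. Then (1) gives $f_0e_0y=0$, so $e_0y=0$. By (Q2), $Uy$ is simple. Hence its localization $U'y$ is simple over $U'$.

Now suppose $B\neq0$. Take $0\ne y\in B_{\lambda,\Delta}$ with $\operatorname{Re}\Delta$ minimal, and $\phi\in B_{\lambda,\Delta}^*$ with $\phi(y)\neq0$. Both are ground states, and $B^*$ satisfies the same hypotheses as $B$. So $U'y$ and $U'\phi$ are simple. The annihilator $(U'\phi)^\perp$ is then a maximal $U'$-submodule of $B$ not containing $y$. Thus $B=U'y\oplus(U'\phi)^\perp$, and we conclude by induction on length. ∎

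For a simple module $S$, put
$$S_f=S[f_{a(S)}^{-1}],\qquad S_e=S[e_{b(S)}^{-1}],\qquad S^+=S_f/S,\qquad S^-=S_e/S.$$
Both $S_f$ and $S_e$ have socle $S$. These constructions commute with $\sigma$, while $w$ exchanges $e$ with $f$ and $+$ with $-$.

**Lemma 5.** *If $S$ is typical, then $S_f=S_e=S$. For $s\ge1$,*
$$(D_{r,s})^+\cong wD_{u-r,v-s}\cong\sigma^{-1}D_{r,s-1}.\tag{5}$$

*Proof.* For the first claim we may take $S=R_{\lambda;r,s}$. Let $Y$ be its lowest $L_0$-eigenspace. Then $S_f=\sum_jUf_0^{-j}Y=UY=S$, and likewise for $S_e$.

Let $S=D_{r,s}$, with highest weight vector $y$ of weight $\lambda=\lambda_{r,s}\notin\mathbb Z$. For $g=f_0$, formula (4) gives
$$\theta_z(e_0)y=z(\lambda+1-z)f_0^{-1}y.\tag{6}$$
So for $j\ge1$, the vector $e_0f_0^{-j}y$ is a nonzero multiple of $f_0^{-j-1}y$. Hence $f_0^{-1}y$ generates $S_f=\sum_jUf_0^{-j}y$.

This generator is a ground state by (4). It has weight $\lambda+2$, lies outside $S$, and is killed by $f_0$ modulo $S$. So $w(S^+)$ is a highest weight module of weight $-\lambda-2=\lambda_{u-r,v-s}$. It is simple by (Q2). The second isomorphism is (2). ∎

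In particular, $S_f$ and $S_e$ lie in $\mathcal W$. By (5),
$$((D_{r,s})^+)^-\cong w\big((D_{u-r,v-s})^+\big)\cong D_{r,s}.$$
Using $\sigma$ and $w$, we see that $S\mapsto S^+$ and $S\mapsto S^-$ are inverse permutations of the atypical simple modules. Formula (5) and Lemma 2 also give
$$a(S^+)<a(S)<a(S^-),\qquad b(S^-)<b(S)<b(S^+).$$

## 5. The injective modules

All extension groups are taken in $\mathcal W$. Since objects have finite length, $P$ is injective as soon as $\operatorname{Ext}^1(T,P)=0$ for every simple $T$.

**Proposition 6.** *Let $S$ and $T$ be simple. If $a(T)\le a(S)$, then $\operatorname{Ext}^1(T,S_f)=0$. If $b(T)\le b(S)$, then $\operatorname{Ext}^1(T,S_e)=0$.*

*Proof.* Using $w$ and $\sigma$, it suffices to prove the first claim when $a(S)=0$. Then $S$ and $S_f$ are lower-bounded, by Lemma 2. The module $T[f_0^{-1}]$ is zero if $a(T)<0$, and is the lower-bounded module $T_f$ if $a(T)=0$.

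Let $0\to S_f\to X\to T\to0$ be exact. Then $X[f_0^{-1}]$ is an extension of $T[f_0^{-1}]$ by $S_f$ on which $h_0$ is semisimple, so it satisfies the hypotheses of Lemma 4. It therefore retracts onto $S_f$. The composite $X\to X[f_0^{-1}]\to S_f$ splits the sequence. ∎

**Corollary 7.** *Typical modules are injective and projective.*

*Proof.* Let $S$ be typical and $T$ simple. By (3), $a(T)+b(T)\le a(S)+b(S)$. So one case of Proposition 6 applies, and $S=S_f=S_e$ is injective. The dual of $R_{\lambda;r,s}$ has $a=b=0$, so it is typical and hence injective. Therefore $R_{\lambda;r,s}$ and its spectral flows are projective. ∎

Now let $S$ be atypical, with $a=a(S)$ and $b=b(S)$. For a root vector $g$ and a mode $x$, define
$$[x,\log g]:=\frac{d}{dz}\theta_z(x)\Big|_{z=0}=g^{-1}[x,g]-\tfrac12g^{-2}[[x,g],g].$$
Glue $S_f$ and $S_e$ along $S$ to form
$$K=(S_f\oplus S_e)/\{(y,-y):y\in S\}.$$
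Let $\Lambda S$ be a second copy of the vector space $S$; the symbol $\Lambda$ stands for $\log f_a+\log e_b$. Put $P(S)=K\oplus\Lambda S$, and extend the action on $K$ by
$$\boxed{\,x(\Lambda y)=\Lambda(xy)+[x,\log f_a]\,y+[x,\log e_b]\,y\,}\tag{7}$$
where the last two terms are computed in $S_f$ and $S_e$ respectively.

**Proposition 8.** *$P(S)$ belongs to $\mathcal W$ and is the injective hull of $S$. There are exact sequences*
$$0\to S_e\to P(S)\to(S^+)_e\to0,\qquad 0\to S_f\to P(S)\to(S^-)_f\to0.\tag{8}$$

*Proof.* **It is a weight module.** By Lemma 3, $S_f[z]/(z^2)\oplus S_e[z]/(z^2)$ is a $V$-module. The subspace
$$\{(y,y):y\in S\}+z(S_f\oplus S_e)$$
is a submodule. Its quotient by $\{z(y,-y):y\in S\}$ is $P(S)$, with $\Lambda y=(y,y)$. So $P(S)$ is a $V$-module.

Since $[h_0,\log f_a]=-2$ and $[h_0,\log e_b]=2$, formula (7) and Lemma 3 give
$$h_0\Lambda y=\Lambda h_0y,\qquad L_0\Lambda y=\Lambda L_0y-(a+b)y.$$
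Thus $P(S)$ is a weight module, with weight spaces $K_{\lambda,\Delta}\oplus\Lambda S_{\lambda,\Delta}$. Its composition factors are $S,S^+,S^-,S$.

**The exact sequences.** The construction commutes with $w$ and $\sigma$. So it suffices to prove the first sequence for $S=D_{r,s}$ with $s\ge1$. The quotient $X=P(S)/S_e$ is an extension
$$0\to S^+\to X\to S\to0.$$
Let $y\in S_{\lambda,\Delta}$ be the highest weight vector. The $h_0$-weights of $S^+$ in conformal weight $\Delta$ are $\lambda+2,\lambda+4,\dots$, so $\Lambda y$ spans $X_{\lambda,\Delta}$. Differentiating (6) gives
$$e_0\Lambda y=(\lambda+1)f_0^{-1}y\neq0\quad\text{in }X.$$
Since $e_0y=0$, the extension does not split.

We have $b(S)<0=b(S^+)$, so $X[e_0^{-1}]=(S^+)_e$. The map $X\to X[e_0^{-1}]$ is injective on $S^+$, and a nonzero kernel would split the extension. So the map is injective. Both modules have length two, and hence $X\cong(S^+)_e$.

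**Injectivity.** Let $T$ be simple.

- If $a(T)\le a(S)$, then also $a(T)\le a(S^-)$. Proposition 6 and the second sequence in (8) give $\operatorname{Ext}^1(T,P(S))=0$.
- If $b(T)\le b(S)$, the first sequence gives the same conclusion.
- Otherwise $a(T)+b(T)\ge a(S)+b(S)+2\ge0$. By (3), $T$ is typical, so it is projective.

**The socle.** A simple submodule other than $S\subset K$ meets both $S_e$ and $S_f$ trivially. By (8) it embeds in both $(S^+)_e$ and $(S^-)_f$, so it is isomorphic to both $S^+$ and $S^-$. This contradicts $a(S^+)<a(S^-)$. Thus $P(S)$ has socle $S$. ∎

## 6. The blocks

Call an orbit of $S\mapsto S^+$ a *chain*. Every object of $\mathcal W$ embeds in a finite direct sum of injective hulls of simple modules. Each such hull is either a typical simple module or has all its composition factors in one chain. Neighbours in a chain are linked by the non-split extensions $S_f$.

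Hence $\mathcal W$ has one block for each typical module and one block for each chain. The typical blocks are copies of $\mathrm{Vec}$. By Lemma 2 they are indexed as in the Theorem.

**Counting the chains.** By (5), the step $S\mapsto S^+$ lowers $a$ by $2$ if $S=\sigma^\ell D_{r,1}$, and by $1$ otherwise. So each chain has exactly one member $S$ with $a(S)\le0<a(S^-)$. This condition holds in exactly two cases:

- $a(S)=0$, that is, $S=D_{r,s}$ with $s\ge1$;
- $S^-=\sigma D_{r,1}$, that is, $S=D_{r,0}$.

The chains are therefore indexed by $1\le r<u$ and $0\le s<v$. One of them contains $V=D_{1,0}$.

**The block of a chain.** Write the chain as $(S_n)_{n\in\mathbb Z}$, with $S_{n+1}=S_n^+$, and put $P_n=P(S_n)$. Since $P_n$ is the injective hull of $S_n$,
$$\dim\operatorname{Hom}(P_m,P_n)=[P_m:S_n]=\begin{cases}2&m=n,\\1&|m-n|=1,\\0&\text{otherwise.}\end{cases}\tag{9}$$
The sequences (8) provide maps
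$$\alpha_n:P_n\twoheadrightarrow(S_{n+1})_e\hookrightarrow P_{n+1},\qquad \beta_n:P_{n+1}\twoheadrightarrow(S_n)_f\hookrightarrow P_n.$$

By (9), $\alpha_{n+1}\alpha_n=0$ and $\beta_{n-1}\beta_n=0$. The image $(S_{n+1})_e$ of $\alpha_n$ is not contained in the kernel $(S_{n+1})_f$ of $\beta_n$. So $\beta_n\alpha_n\ne0$, and similarly $\alpha_{n-1}\beta_{n-1}\neq0$.

These last two maps both lie in the space of endomorphisms of $P_n$ that kill the socle, which is one-dimensional by (9). Rescaling the $\beta_n$ successively, in both directions from $\beta_0$, we arrange that
$$\beta_n\alpha_n=\alpha_{n-1}\beta_{n-1}\qquad\text{for all }n.$$

By (9), the identities and the maps $\alpha_n$, $\beta_n$, $\beta_n\alpha_n$ give bases of all the Hom spaces. In $\mathcal Z$, the space $\operatorname{Hom}(A\langle m\rangle,A\langle n\rangle)$ is the degree $m-n$ part of $A$, and composition is multiplication. So
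$$P_n\mapsto A\langle n\rangle,\qquad\alpha_n\mapsto\eta,\qquad\beta_n\mapsto\xi$$
defines an equivalence between the injective objects of the block and those of $\mathcal Z$.

An abelian category with enough injectives is determined by its full subcategory of injectives, by presenting each object as the kernel of a map between them. Hence the block is equivalent to $\mathcal Z$.

## 7. The quantum group

Put $q^x=e^{\pi i\kappa x}$ and $[x]=(q^x-q^{-x})/(q-q^{-1})$. The order of $q^2$ is $v$. A weight module for $u_q^H(\mathfrak{sl}_2)$ is a finite-dimensional space with operators $E,F$ and a diagonalizable operator $H$ satisfying
$$[H,E]=2E,\qquad[H,F]=-2F,\qquad[E,F]=[H],\qquad E^v=F^v=0.$$

The modules with even integer weights form a direct summand of this category. For such a module $M$, let $M_j$ be the space of weight $2j$. Put $c_j=[j][j+1]$, so that $c_j-c_{j-1}=[2j]$. The relation $[E,F]=[H]$ says exactly that there is a weight-preserving operator $C$ with
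$$FE=C-c_j\ \text{ on }M_j,\qquad EF=C-c_j\ \text{ on }M_{j+1}\qquad(j\in\mathbb Z).\tag{10}$$
This Casimir operator commutes with $E$ and $F$. The modules on which it is nilpotent form a direct summand $\mathcal Q$, which contains the trivial module.

Let $M\in\mathcal Q$. Call the step from $j$ to $j+1$ *special* if $c_j=0$, that is, if $j\equiv0$ or $-1\pmod v$. Across every other step, (10) shows that $E$ is invertible and $F=(C-c_j)E^{-1}$. Use $E$ to identify the spaces joined by these steps, and put
$$N_{2m}=M_{mv},\qquad N_{2m+1}=M_{mv+1}=\dots=M_{mv+v-1}.$$

Across the special steps, $E$ and $F$ give operators $\xi$ and $\eta$ on $N=\bigoplus N_n$, of degrees $1$ and $-1$. There (10) reads $\xi\eta=\eta\xi=C$. Any $v$ consecutive steps contain exactly two special steps, and every pair of successive special steps occurs in this way. So $E^v=F^v=0$ is equivalent to $\xi^2=\eta^2=0$. Thus $N\in\mathcal Z$.

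Conversely, given $N\in\mathcal Z$, define the $M_j$ by the same formulas. Set $(E,F)=(\xi,\eta)$ on the special steps and $(E,F)=(1,\ \xi\eta-c_j)$ on the others. Then (10) holds with the nilpotent operator $C=\xi\eta$, and this construction is an inverse functor.

Hence $\mathcal Q\simeq\mathcal Z$. Since $\mathcal Z$ is a single block, $\mathcal Q$ is the principal block. This completes the proof of the Theorem. ∎
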